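\documentclass{article}
\usepackage[a4paper,margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Determinantal Cluster Expansions from Punctured Orbifolds\\ and Acyclic Seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

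\begin{document}
\maketitle

\begin{abstract}
We show that the matching expansion of a cluster variable from a punctured orbifold is the principal minor expansion of one explicit matrix. Outside one family of arcs, where this can fail, the size of the matrix can be taken to be the degree of the $F$-polynomial, which is the least possible. In this form the formula extends beyond orbifolds: it holds in every acyclic seed of a generalized cluster algebra, for exchange polynomials of any degree. In all other seeds of these algebras we obtain determinants of linear size.
\end{abstract}
\tableofcontents

\section{Introduction}

The cluster variables of Fomin and Zelevinsky \cite{FZ1} are defined by a recursion, and a basic problem is to solve this recursion in closed form. For cluster algebras from surfaces \cite{FST}, Musiker, Schiffler, and Williams did so with perfect matchings of snake graphs \cite{MSW}. Wilson's loop graphs \cite{Wi} simplified the treatment of notched arcs. The formula was then restated in terms of order ideals by Kantarc{\i} O\u{g}uz and Y{\i}ld{\i}r{\i}m \cite{KY} and, for all tagged arcs on all surfaces, by Pilaud, Reading, and Schroll \cite{PRS}.

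Chekhov and Shapiro \cite{ChS} attached \emph{generalized cluster algebras} to orbifolds. Building on the unpunctured case \cite{BK}, Banaian, Kang, Kelley, Kantarc{\i} O\u{g}uz, and Y{\i}ld{\i}r{\i}m \cite[Theorem 1.1]{BKKKY} proved that the cluster variable of a tagged arc $\gamma$ has the expansion
\begin{equation}\label{eq:source}
x_\gamma^T=\frac{1}{\mathrm{cross}(\gamma,T)}\sum_M x(M)y(M)
\end{equation}
with respect to a triangulation $T$. Here $M$ runs over the good matchings of a loop graph or, equivalently, over the order ideals of a poset $\calP_\gamma$. They assume that orbifold points have order at least three and, if $\gamma$ is doubly-notched, that the orbifold is not closed with two punctures.

The sum \eqref{eq:source} can have exponentially many terms, and its construction depends on the presence of a surface. Our first goal is to sharpen it to a statement which makes sense in any generalized cluster algebra. Recall that a cluster variable has the form $\mathbf{x}^{\mathbf g}F(\hat y)$, where $F$ is its $F$-polynomial.

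\begin{definition}\label{def:det}
A polynomial $F(y_1,\dots,y_n)$ is \emph{determinantal} over a ring $R$ if
\[
F=\det(1+YK),
\]
where $K$ is an invertible matrix over $R$ and $Y$ is a diagonal matrix with diagonal entries among $y_1,\dots,y_n$.
\end{definition}

The size of $K$ is then the total degree of $F$, and no determinant with affine-linear entries can be smaller. In three or more variables the property is rare. A polynomial of degree $D$ in each variable has $(D+1)^n$ coefficients, whereas $K$ has only $n^2D^2$ entries.

In the next theorem $z_o$ is the middle coefficient of the exchange polynomial at an orbifold point $o$, treated as an indeterminate. Tags are normalized as in Section \ref{sec:orbifolds}.

\begin{theorem}\label{thm:orbifold}
Let $\Orb$ be any orbifold, with orbifold points of any orders $\geq 2$. Let $T$ be a tagged triangulation, and let $\gamma$ be a tagged arc indexing a cluster variable. There are an explicit matrix $K_\gamma$ over $\ZZ[z_o]$ and a diagonal matrix $Y_\gamma$ of Laurent monomials in $y$ such that
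\[
F_\gamma=\det(1+Y_\gamma K_\gamma),
\]
with the following properties.
\begin{enumerate}
\item[(i)] Every principal minor of $K_\gamma$ is zero or a monomial in the $z_o$. Unless $\gamma$ is the doubly-notched version of a pending arc of $T$, the rows of $K_\gamma$ are indexed by $\calP_\gamma$, and the nonzero principal minors are those indexed by order ideals.
\item[(ii)] If $\gamma$ is not notched at the base of a self-folded triangle of $T$, then $F_\gamma$ is determinantal over $\ZZ[z_o]$.
\end{enumerate}
\end{theorem}

Expanding the determinant in principal minors returns \eqref{eq:source} in its poset form, term by term and without the two assumptions. The twice-punctured case is announced in \cite{BKKKY} as future work; here it is deduced from \cite{PRS}. For plain arcs on surfaces, determinants of other shapes come from Kasteleyn's method and from continuants; see \cite{CS,DL}.

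Our second goal, and the main result, is to show that the determinantal formula does not need an orbifold. It holds for wild quivers and for exchange polynomials of arbitrary degree.

\begin{theorem}\label{thm:acyclic}
Consider a generalized cluster algebra with arbitrary exchange polynomials, and a seed whose skew-symmetrizable exchange matrix is acyclic. The $F$-polynomial of every cluster variable with respect to this seed is determinantal over the ring generated by the roots of the exchange polynomials. In particular, for ordinary cluster algebras it is determinantal over $\ZZ$.
\end{theorem}

In two variables, such representations over $\mathbb C$ exist for general reasons \cite{Ku}. The closest formulas we know in higher rank realize cluster variables as generalized minors, that is, as matrix coefficients in representations of Kac--Moody groups \cite{YZ,RSW}. They do not in general give determinants of the size of the degree. Our proof deforms the $F$-polynomial to a determinant attached to a representation of a multiplicative preprojective algebra of Crawley-Boevey and Shaw \cite{CBS}. The deformation can be reflected at every vertex, and not only at sinks and sources, so it reaches the regular modules. We recover the $F$-polynomial as a limit in the direction of Schofield's stability condition \cite{Sch}.

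One would like every $F$-polynomial in every seed to be determinantal. This is false: Proposition \ref{prop:counter} gives a counterexample on a twice-punctured bigon, so neither the hypothesis in Theorem \ref{thm:orbifold}(ii) nor the acyclicity of the seed can be dropped. However, only a constant factor is lost.

\begin{theorem}\label{thm:allseeds}
Fix any seed of a generalized cluster algebra which comes from an orbifold or has an acyclic seed. There are a constant $c$ and a finite set $\mathcal S$ of Laurent monomials in $y$ with the following property. Every $F$-polynomial $F$ with respect to the fixed seed is, up to a monomial factor, the determinant of a matrix of size at most $c\deg F$ whose entries are linear combinations of elements of $\mathcal S$.
\end{theorem}

Section \ref{sec:background} collects background and reduces generalized $F$-polynomials to ordinary ones. Section \ref{sec:expansion} proves Theorem \ref{thm:orbifold}. We construct the deformation in Section \ref{sec:deformed} and use it to prove Theorems \ref{thm:acyclic} and \ref{thm:allseeds} in Section \ref{sec:verification}. Section \ref{sec:conclusion} contains the counterexample and the questions that remain open.

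\section{Background}\label{sec:background}

\subsection{Generalized Cluster Algebras}

Let $B$ be a skew-symmetrizable $n\times n$ matrix, and let $Z_k(u)=\sum_{s=0}^{r_k}z_{k,s}u^s$ be monic palindromic polynomials. We use principal coefficients, so we append an identity matrix below $B$ and put $x_{n+i}=y_i$. Mutation at $k$ is given by
\[
x_kx_k'=\sum_{s=0}^{r_k}z_{k,s}P_+^sP_-^{r_k-s},\qquad P_\pm=\prod_{i=1}^{2n}x_i^{[\pm b_{ik}]_+}.
\]
It negates row and column $k$ of the matrix, and adds $r_k([-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+)$ to every other entry $b_{ij}$. The ordinary case is $Z_k=1+u$ for all $k$. The $F$-polynomial of a cluster variable is its value at $x_1=\dots=x_n=1$. The variable itself is $\mathbf{x}^{\mathbf g}F(\hat y)$, where $\hat y_j=y_j\prod_{i\le n}x_i^{b_{ij}}$ \cite{FZ4,Na}.

Write $Z_i(u)=\prod_{s=1}^{r_i}(1+\zeta_{i,s}u)$. Let $\widetilde B$ be the ordinary exchange matrix indexed by the pairs $(i,s)$, with entries $\widetilde b_{(i,s),(j,t)}=b_{ij}$. The idea of splitting vertices in this way is known; see \cite{RW,AN}. We prove the form that we need.

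\begin{lemma}\label{lem:split}
Given a sequence of mutations of $B$, replace each mutation at $k$ by the mutations of $\widetilde B$ at all $(k,s)$. In the resulting seeds, $F_k$ is obtained from $\prod_s\widetilde F_{(k,s)}$ by the substitution $y_{(i,s)}=\zeta_{i,s}y_i$.
\end{lemma}

\begin{proof}
We use induction, and show at the same time that $\widetilde b_{(i,s),(j,t)}=b_{ij}$ persists and that the coefficient monomial at $(k,s)$ specializes to $\zeta_{k,s}^{\pm1}$ times the coefficient monomial at $k$, with a sign independent of $s$. The claim about $\widetilde B$ is immediate, since there are no arrows between the vertices $(k,s)$.

The exponent vectors of the coefficient monomials at the vertices $(k,s)$ are sign-coherent \cite{GHKK}. They are permuted by the symmetries permuting $s$, so they have a common sign $\varepsilon$. Mutating at all $(k,s)$ therefore inverts these monomials, and multiplies the one at $(j,t)$ by the $[\varepsilon b_{kj}]_+$-th power of their product. As $\prod_s\zeta_{k,s}=1$, this specializes to the generalized rule. Finally, put $x=1$ in the initial seed. The exchange binomial at $(k,s)$ specializes to $\zeta_{k,s}^{\pm1}P_++P_-$ if $\varepsilon>0$, and to $P_++\zeta_{k,s}^{\mp1}P_-$ if $\varepsilon<0$. Since $Z_k$ is palindromic, the product over $s$ is the generalized exchange polynomial.
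\end{proof}

\subsection{Triangulated Orbifolds}\label{sec:orbifolds}

We follow \cite[Section 2]{BKKKY} for orbifolds, tagged arcs, and the seed of a triangulation, and we omit the same small orbifolds. A \emph{pending} arc cuts out a monogon containing one orbifold point $o$, and has exchange polynomial $1+z_ou+u^2$. A point of order $\mathbf p\geq2$ corresponds to $z_o=2\cos(\pi/\mathbf p)$. The other arcs are \emph{standard}, with exchange polynomial $1+u$.

Changing all tags at a puncture is a symmetry of the cluster pattern. We may thus assume that $T$ is an ideal triangulation, in which a self-folded triangle with loop $\ell$, radius $r$, and inner puncture $p$ stands for the tagged arcs $r$ and $r^{(p)}$. The other vertex of this triangle is its \emph{base}. A tag change at $p$ only swaps $r$ and $r^{(p)}$, so we also assume that $\gamma$ is plain at all inner punctures. We write $\gamma^0$ for the underlying plain arc.

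Let $\widetilde S$ be the surface obtained by turning each orbifold point into a puncture. A pending arc becomes the loop of a self-folded triangle, that is, a pair of tagged arcs. The resulting triangulation $\widetilde T$ has exchange matrix $\widetilde B$, and flipping a pending arc amounts to flipping both arcs of its pair. By Lemma \ref{lem:split}, $F_\gamma$ is obtained from the $F$-polynomial of the corresponding arc on $\widetilde S$, or from the product over the corresponding pair. The substitution replaces the two variables of each pending arc $\rho\in T$ by $\zeta_o^{\pm1}y_\rho$, where $\zeta_o+\zeta_o^{-1}=z_o$.

\subsection{Acyclic Quivers}\label{sec:quivers}

Let $Q$ be an acyclic quiver on $\{1,\dots,n\}$, and let $b_{ij}$ be the number of arrows $j\to i$ minus the number of arrows $i\to j$. Its Euler form is $\langle e,f\rangle=\sum_ie_if_i-\sum_{i\to j}e_if_j$. When a vertex $k$ is fixed, we write
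\[
e_{\rin}=\sum_{j\to k}e_j,\qquad e_{\rout}=\sum_{k\to j}e_j,
\]
with one summand for each arrow. The reflection $s_k$ replaces $e_k$ by $e_\rin+e_\rout-e_k$. A module is \emph{exceptional} if it is indecomposable and has no self-extensions. We use the following facts.
\begin{enumerate}
\item[(Q1)] The dimension vector of an exceptional module is a positive real root, and in particular is primitive \cite{Kac}.
\item[(Q2)] The non-initial cluster variables are the elements $x_M=\mathbf x^{\mathbf g}F_M(\hat y)$ for exceptional $M$. If $d=\dim M$, then $g_k=d_\rout-d_k$ and $F_M=\sum_e\chi(\mathrm{Gr}_e(M))y^e$, where $\mathrm{Gr}_e(M)$ is the variety of submodules of dimension $e$. The indecomposable summands of a tilting module give a cluster \cite{CK,DWZ}.
\item[(Q3)] An exceptional module $M$ is a summand of a tilting module \cite{Bo}. If $M'$ is another indecomposable summand, then $\Hom(M,M')=0$ or $\Hom(M',M)=0$ \cite{HR}.
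\item[(Q4)] With principal coefficients, an element which is Laurent over $\ZZ[y^{\pm1}]$ in one cluster and in its $n$ neighbours is Laurent in every cluster \cite[Corollary 1.9]{BFZ}.
\item[(Q5)] Every acyclic skew-symmetrizable matrix unfolds to a finite acyclic quiver with a group action. Mutations lift to mutations along orbits, and the $F$-polynomials with respect to any seed are obtained from $F$-polynomials with respect to the lifted seed by identifying the variables in each orbit \cite{Du,De}.
\end{enumerate}
Fact (Q5) is needed only when $B$ is not skew-symmetric.

\section{Determinantal Expansion Formulas}\label{sec:expansion}

\subsection{Labelled Posets}

We recall the poset $\calP_\gamma$ of \cite{PRS,BKKKY}. A \emph{spoke} at a puncture is an end of an arc of $T$, and spokes are ordered counterclockwise starting from $\gamma$. If $\gamma\in T$, the poset is empty. Otherwise there are three cases.
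\begin{enumerate}
\item[(P1)] Suppose that $\gamma^0\notin T$. Take the successive crossings $v_1,\dots,v_d$ of $\gamma$ with $T$. Put $v_i\prec v_{i+1}$ if the corner cut off between them is on the left of $\gamma$, and $v_i\succ v_{i+1}$ if it is on the right. If $\gamma$ is notched at its start, add the chain of spokes $\sigma_1\prec\dots\prec\sigma_m$ there, with $\sigma_1\prec v_1\prec\sigma_m$. Treat the other end in the same way.
\item[(P2)] If $\gamma^0\in T$ and one end is notched, take the chain of the other spokes at that end.
\item[(P3)] If $\gamma^0\in T$ and both ends are notched, take this chain for each end. Put the bottom of each chain below the top of the other, and add a least and a greatest element, both labelled $\gamma^0$.
\end{enumerate}
An element $v$ labelled by $\tau$ has weight $y_v=y_\tau$, except that the loop and the radius of a self-folded triangle have weights $y_{r^{(p)}}$ and $y_r/y_{r^{(p)}}$. An element labelled by a radius is always the middle of a \emph{triple} $\ell\prec r\prec\ell$, and it takes part in no other defining relation.

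Each passage of $\gamma$, or of a chain of spokes, through the monogon around an orbifold point $o$ gives a \emph{pending pair} $v\prec v'$ of elements with the same label. For an order ideal $I$, let $z(I)$ be the product of the $z_o$ over the pending pairs with $v\in I$ and $v'\notin I$. Call $\gamma$ \emph{special} if it is the doubly-notched version of a pending arc of $T$.

\begin{prop}\label{prop:poset}
If $\gamma$ is not special, then $F_\gamma=\sum_Iz(I)\prod_{v\in I}y_v$, summed over the order ideals of $\calP_\gamma$.

Let $\gamma$ be special, with $\gamma^0=\rho$ enclosing $o$. Let $\sigma_1\prec\dots\prec\sigma_k$ be the spokes other than the two ends of $\rho$, and put $\kappa_i=z(\{\sigma_1,\dots,\sigma_i\})$, $H_i=\kappa_iy_{\sigma_1}\cdots y_{\sigma_i}$, and $H=H_0+\dots+H_k$. Then
\begin{equation}\label{eq:special}
F_\gamma=1+z_oy_\rho H+y_\rho^2\bigl(H^2-2H_k+z_o^2H_k\bigr)+z_oy_\rho^3H_kH+y_\rho^4H_k^2.
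\end{equation}
\end{prop}

\begin{proof}
When there are no orbifold points, the first statement is \cite[Theorem 1.1]{PRS}, which holds on every marked surface. We apply it to $\widetilde S$. Under our substitution, the four ideals of a triple around a new puncture have weights $1$, $\zeta_oy_\rho$, $\zeta_o^{-1}y_\rho$, and $y_\rho^2$. Summing over the status of the middle element turns the triple into a pending pair. This proves the claim for standard arcs.

Let $\gamma$ be pending around $o$. The two arcs of its pair differ by the tag at $o$, so their specialized $F$-polynomials differ by $\zeta_o\mapsto\zeta_o^{-1}$. Suppose that $\gamma^0\notin T$. The last crossing of the arc which is plain at $o$ lies on $\rho$. Separating the ideals according to whether they contain this crossing, we can write the two polynomials as $u_0+\zeta_o^{\pm1}y_\rho u_1$. Their product is $u_0^2+z_oy_\rho u_0u_1+y_\rho^2u_1^2$. This is the stated sum, because $\calP_\gamma$ consists of two copies of the poset of that arc, with the two last crossings forming a pending pair.

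If $\gamma$ is special, then (P2) applies on $\widetilde S$ and gives the chain $\ell\prec\sigma_1\prec\dots\prec\sigma_k\prec\ell$. The two polynomials are $1+\zeta_o^{\pm1}y_\rho H+\zeta_o^{\pm2}y_\rho^2H_k$, and their product is \eqref{eq:special}.
\end{proof}

\subsection{From Posets to Determinants}

Write $K[I]$ for the principal minor of $K$ on a set $I$, so that $\det(1+YK)=\sum_IK[I]\prod_{v\in I}y_v$. We build $K_\gamma$ from a single type of block.

\begin{lemma}\label{lem:block}
Consider elements $a_0,\dots,a_r,b_1,\dots,b_s$, and put $b_0=a_0$. Given $\mu_{ij}$ for $0\le i\le r$ and $0\le j\le s$, let $K$ have the entries
\[
K_{a_{i-1},a_i}=-1,\qquad K_{b_j,b_{j-1}}=-1,\qquad K_{a_i,b_j}=\mu_{ij},
\]
and zeros elsewhere. Then $K[I_{ij}]=\mu_{ij}$ for $I_{ij}=\{a_0,\dots,a_i,b_1,\dots,b_j\}$, and $K[I]=0$ for every other nonempty set $I$.
\end{lemma}

\begin{proof}
The cycles of the directed graph of $K$ are $a_0\to\dots\to a_i\to b_j\to\dots\to b_0$. They all contain $a_0$, so no two are disjoint. Such a cycle has sign $(-1)^{i+j}$ and weight $(-1)^{i+j}\mu_{ij}$.
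\end{proof}

\begin{lemma}\label{lem:glue}
Let $K'$ and $K''$ be matrices indexed by sets $E'$ and $E''$ with one common element, and extend both by the identity to $E'\cup E''$. Then $(K'K'')[I]=K'[I\cap E']\,K''[I\cap E'']$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, the left side is $\sum_J\det K'_{I,J}\det K''_{J,I}$. In a nonzero term, $J$ agrees with $I$ outside $E'$ and outside $E''$. Since $|J|=|I|$, this forces $J=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbifold}]
Suppose that a poset has a least element $a_0$ and is the union of two chains. Each nonempty ideal then has the form $I_{ij}$. We attach to the poset the matrix of Lemma \ref{lem:block}, with $\mu_{ij}=z(I_{ij})$ if $I_{ij}$ is an ideal and $\mu_{ij}=0$ otherwise. This defines $K_\gamma$ for non-special arcs in cases (P2) and (P3).

In case (P1), cover $\calP_\gamma$ by the following blocks, in order: $v_1$ with its chain of spokes, if any; the pairs $\{v_i,v_{i+1}\}$; and $v_d$ with its chain of spokes, if any. Each block is a poset of the above kind, and it meets the union of the earlier blocks in one element. Let $K_\gamma$ be the product of their matrices. A set is an ideal exactly when it meets every block in an ideal, and each pending pair lies in one block. By Lemma \ref{lem:glue}, $K_\gamma[I]$ is $z(I)$ for ideals and $0$ for other sets.

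If $\gamma$ is special, use a single block. Label $a_0,\dots,a_{k+2}$ by $\rho,\sigma_1,\dots,\sigma_k,\rho,\rho$, and $b_1,\dots,b_{k+1}$ by $\rho,\sigma_1,\dots,\sigma_k$. For $0\le i,j\le k$, put
\[
\mu_{i,0}=z_o\kappa_i,\quad \mu_{i,j+1}=\kappa_i\kappa_j,\quad \mu_{k+1,0}=z_o^2,\quad \mu_{k+1,j+1}=z_o\kappa_j,\quad \mu_{k+2,k+1}=1,
\]
except that $\mu_{k,1}=\mu_{0,k+1}=0$. The remaining $\mu_{ij}$ are zero. Since $k\geq1$ and $\kappa_0=\kappa_k=1$, the determinant is \eqref{eq:special}. With $Y_\gamma=\mathrm{diag}(y_v)$, Proposition \ref{prop:poset} now gives the formula and (i).

Under the hypothesis of (ii), no spoke in $\calP_\gamma$ is a radius, so every triple $\ell_-\prec r\prec\ell_+$ consists of crossings. Replace its two blocks by one block with $(a_0,a_1,a_2,b_1)=(\ell_-,e,\ell_+,e')$, where $\mu_{10}=\mu_{01}=\mu_{21}=1$ and the other $\mu_{ij}$ vanish. Give $e$ and $e'$ the weights $y_r$ and $y_{r^{(p)}}$, and give $\ell_\pm$ the weight $1$. For each status of $\ell_-$ and $\ell_+$, the total weight is unchanged. The new matrix $K$ therefore still represents $F_\gamma$.

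Let $J$ be the set of all the elements $\ell_\pm$, and let $J'$ be its complement. Every nonempty subset of $J$ has principal minor zero, so $\det(1+K_{J,J})=1$. Taking a Schur complement gives
\[
F_\gamma=\det(1+Y'K'),\qquad K'=K_{J',J'}-K_{J',J}(1+K_{J,J})^{-1}K_{J,J'}.
\]
Each diagonal entry of $Y'$ is a variable. The only set containing $J'$ with a nonzero minor in $K$ is $J\cup J'$, so $\det K'=1$.
\end{proof}

\begin{example}\label{ex:bigon}
Take a bigon with vertices $m,m'$, a puncture $p$, and an orbifold point $o$. Let $\tau_3$ be the loop at $m$ around $p$ and $o$. Let $\tau_0$ and $\tau_4$ join $m$ to $p$ on either side of $o$, and let $\rho$ be the pending arc at $p$. Let $\gamma$ run from $m'$ to $p$, crossing only $\tau_3$, with a notch at $p$. With suitable numbering, $\calP_\gamma$ is the chain $\tau_0\prec\rho\prec\rho\prec\tau_4$ together with $\tau_0\prec\tau_3\prec\tau_4$. Then $Y_\gamma=\mathrm{diag}(y_0,y_\rho,y_\rho,y_4,y_3)$, and
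\[
K_\gamma=\begin{pmatrix}1&-1&0&0&1\\ z_o&0&-1&0&z_o\\ 1&0&0&-1&1\\ 0&0&0&0&1\\ -1&0&0&0&0\end{pmatrix},\qquad
F_\gamma=1+y_0(1+y_3)(1+z_oy_\rho+y_\rho^2)+y_0y_\rho^2y_3y_4.
\]
\end{example}

\begin{remark}
By Theorem \ref{thm:orbifold}(i), partial sums of the expansion are determinants too. To sum over the ideals containing a set $J$ and avoiding a set $J'$, replace by zero the entries of the identity matrix indexed by $J$ and the entries of $Y_\gamma$ indexed by $J'$.
\end{remark}

\section{Deformed Determinants}\label{sec:deformed}

\subsection{Double Representations}

Fix an acyclic quiver $Q$. Number its arrows $1,\dots,m$ so that, at each vertex, the incoming arrows precede the outgoing ones. A \emph{double representation} of dimension $d$ consists of spaces $V_i$ of dimension $d_i$ and, for every arrow $a\colon i\to j$, maps $A_a\colon V_i\to V_j$ and $A_a^*\colon V_j\to V_i$. Let $S_a$ be the automorphism of $V=\bigoplus V_i$ which acts on $V_i\oplus V_j$ by
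\[
\begin{pmatrix}1+A_a^*A_a&A_a^*\\ A_a&1\end{pmatrix}=\begin{pmatrix}1&A_a^*\\0&1\end{pmatrix}\begin{pmatrix}1&0\\A_a&1\end{pmatrix}
\]
and fixes the other summands. The matrix in Theorem \ref{thm:acyclic} will be $K=S_m\cdots S_1$.

In order to control limits of matrices, we insert matrix-valued weights between the factors. For each vertex $i$ and each $0\le l\le m$, let $w_{i,l}$ be an $N\times N$ matrix of indeterminates. Put $W_l=\bigoplus_i1_{V_i}\otimes w_{i,l}$, let $S_a$ act on the first tensor factor, and define
\[
\Phi_N(w)=\det(1+W_mS_mW_{m-1}\cdots W_1S_1W_0),\qquad y_i=w_{i,m}\cdots w_{i,0}.
\]
Equivalently, $\Phi_N$ is the determinant of a linear system with unknowns $\psi_i^l\in V_i^{\oplus N}$. Its rows are $\psi_i^0+w_{i,m}\psi_i^m$ for each vertex $i$, the two rows
\begin{equation}\label{eq:system}
\psi_j^a-w_{j,a-1}\psi_j^{a-1}-A_aw_{i,a-1}\psi_i^{a-1},\qquad
\psi_i^a-w_{i,a-1}\psi_i^{a-1}-A_a^*\psi_j^a
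\end{equation}
for each arrow $a\colon i\to j$, and $\psi_h^a-w_{h,a-1}\psi_h^{a-1}$ for $h\ne i,j$. We say that a row belongs to the vertex of its first unknown.

Suppose that all $1+A_a^*A_a$ are invertible. For $a\colon i\to j$, put $P_{i,a}=(1+A_a^*A_a)^{-1}$ and $P_{j,a}=1+A_aA_a^*$. Given nonzero scalars $q=(q_i)$, we say that the double representation has \emph{type $q$} if, at every vertex $k$,
\begin{equation}\label{eq:moment}
P_{k,a_1}\cdots P_{k,a_r}=q_k,
\end{equation}
where $a_1<\dots<a_r$ are the arrows at $k$. These are the multiplicative preprojective relations of \cite{CBS}.

\subsection{Reflections}

The construction in the next lemma is the middle convolution of \cite{CBS}, which goes back to Katz \cite{Katz}. We need its effect on $\Phi_N$, so we give it in full.

\begin{lemma}\label{lem:reflect}
Take a double representation of dimension $d$ and type $q$ over a field, and a vertex $k$ with $q_k\neq1$. There is a double representation of dimension $d'=s_kd$ and type $q'$, where $q'^{\,e}=q^{s_ke}$ for all $e\in\ZZ^n$, whose determinants satisfy
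\begin{equation}\label{eq:reflect}
\Phi_N'(w')=\Phi_N(w)\,\det(1+y_k)^{d_\rout-d_k}\det(1+y_k/q_k)^{d_\rin-d_k}.
\end{equation}
Here $w$ is expressed in terms of $w'$ as follows. Put $G_a=w_{k,a-1}\cdots w_{k,0}$ and $c_a=G_a(1+y_k)(q_k+y_k)^{-1}G_a^{-1}$. Then
\begin{equation}\label{eq:subst}
w_{k,m}=q_kw'_{k,m},\qquad w_{j,a}=w'_{j,a}c_a\ \ (a\colon j\to k),\qquad w_{j,a-1}=(q_kc_a)^{-1}w'_{j,a-1}\ \ (a\colon k\to j),
\end{equation}
and the other weights are unchanged.
\end{lemma}

\begin{proof}
\textbf{Step 1: the vertex $k$.} Let $E=\bigoplus_aV_{j(a)}$, where $a$ runs over the arrows at $k$ and $j(a)$ is the other end of $a$. Put $(\alpha_a,\beta_a)=(A_a,A_a^*)$ if $a$ is incoming, and $(\alpha_a,\beta_a)=(A_a^*,-A_a)$ if $a$ is outgoing. These maps combine to $\alpha\colon E\to V_k$ and $\beta\colon V_k\to E$. There is a unique way to write
\[
\beta\alpha=L-U,
\]
with $L$ block lower triangular, $U$ block upper triangular, $L_{aa}=1$ for outgoing $a$, and $U_{aa}=1$ for incoming $a$. The other diagonal blocks are $L_{aa}=P_{j(a),a}^{-1}$ for incoming $a$, and $U_{aa}=P_{j(a),a}$ for outgoing $a$.

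Given $\xi\in E$ and $\phi^0\in V_k$, put $\phi^a=\phi^{a-1}+\alpha_a\xi_a$ for the arrows at $k$, and $\phi^a=\phi^{a-1}$ for the other arrows. Define $\eta\in E$ by $\eta_a=\xi_a+\beta_a\phi^a$ for incoming $a$, and $\eta_a=\xi_a+\beta_a\phi^{a-1}$ for outgoing $a$. Then $\eta=L\xi+\beta\phi^0$. If we impose $\phi^0=-y\phi^m$ with $1+y$ invertible, we obtain
\begin{equation}\label{eq:transfer}
\phi^m=(1+y)^{-1}\alpha\xi,\qquad \eta=(1+y)^{-1}(L+yU)\xi.
\end{equation}
On the other hand, the equation $\eta_a=0$ determines $\xi_a$ from $\phi^a$ and gives $\phi^{a-1}=P_{k,a}\phi^a$. Taking $y=-q_k$, we see that $\alpha$ maps $Z=\ker(L-q_kU)$ isomorphically onto the $q_k$-eigenspace of $P_{k,a_1}\cdots P_{k,a_r}$. Thus \eqref{eq:moment} holds at $k$ if and only if $\alpha(Z)=V_k$, and then $E=Z\oplus\ker\alpha$.

\textbf{Step 2: the new representation.} Let $\Delta$ act on $E$ by $1$ on the incoming summands and by $q_k$ on the outgoing ones. Put $L'=q_k^{-1}\Delta L$, $U'=\Delta U$, and $V_k'=E/Z$, and let $\alpha'$ be the projection onto $V_k'$. Then $\dim V_k'=d_k'$. Since $L'-U'$ vanishes on $Z$, it factors as $\beta'\alpha'$. This defines the new maps at $k$, and the other maps are kept. The matrices $L'$ and $U'$ have the shape required in Step 1. Their diagonal blocks show that every $P_{j(a),a}$ is multiplied by $q_k$, which gives \eqref{eq:moment} with parameter $q_j'$ at each $j\ne k$. Moreover, $\ker(L'-q_k^{-1}U')$ contains $\ker\alpha$, which maps onto $V_k'$. By Step 1, \eqref{eq:moment} holds at $k$ with parameter $q_k^{-1}$.

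\textbf{Step 3: the determinants.} In the system \eqref{eq:system}, put $\xi_a=w_{j,a-1}\psi_j^{a-1}$ for $a\colon j\to k$, and $\xi_a=\psi_j^a$ for $a\colon k\to j$. Use the rows belonging to $k$ to eliminate the unknowns $\psi_k^l$. The pivot block has determinant $\det(1+y_k)^{d_k}$. With $\psi_k^l=G_l\phi^l$, these rows are the equations of Step 1 for the vector $(G_a^{-1}\xi_a)_a$ and $y=y_k$. By \eqref{eq:transfer}, the rows affected by the elimination become
\[
\psi_j^a-\eta_a\ \ (a\colon j\to k),\qquad \eta_a-w_{j,a-1}\psi_j^{a-1}\ \ (a\colon k\to j),
\]
where now $\eta=G(1+y_k)^{-1}(L+y_kU)G^{-1}\xi$ and $G=\bigoplus_aG_a$.

Do the same for the new representation. Since $y_k'=y_k/q_k$, we have
\[
(1+y_k')^{-1}(L'+y_k'U')=\Delta\,(q_k+y_k)^{-1}(L+y_kU).
\]
Hence $\eta_a$ is replaced by $c_a\eta_a$ for incoming $a$, and by $q_kc_a\eta_a$ for outgoing $a$. In the first case, substitute $c_a\psi_j^a$ for $\psi_j^a$ and multiply the row by $c_a^{-1}$. This preserves the determinant, restores the old row, and changes $w'_{j,a}$ to $w'_{j,a}c_a$. In the second case, extract the factor $q_kc_a$ from the row. This changes $w'_{j,a-1}$, which occurs in no other row, to $(q_kc_a)^{-1}w'_{j,a-1}$. We conclude that
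\[
\frac{\Phi_N'(w')}{\det(1+y_k')^{d_k'}}=\left(\frac{\det(1+y_k)}{\det(1+y_k')}\right)^{d_\rout}\frac{\Phi_N(w)}{\det(1+y_k)^{d_k}},
\]
which is \eqref{eq:reflect}.
\end{proof}

\subsection{The Determinant of a Real Root}

Let $d$ be a positive real root. Write the free abelian group $\Gamma=\ZZ^n/\ZZ d$ multiplicatively, with $q^e$ denoting the class of $e$. Let $\FF$ be the fraction field of $\ZZ[\Gamma]$. A \emph{grading} $\delta$ consists of a homomorphism $\Gamma\to\mathbb R$ and a real number for each pair $(i,l)$, which is the degree of every entry of $w_{i,l}$. Let $\ord_\delta$ be the least degree of a monomial in a polynomial, extended to rational functions as a valuation.

\begin{definition}\label{def:admissible}
A polynomial $\Psi(y_1,\dots,y_n)$ is \emph{$d$-admissible} if the following holds for each vertex $k$. Its degree in $y_k$ is at most $d_k$, and the coefficient of $\prod_{j\ne k}y_j^{e_j}$ in $\Psi$ is divisible by $(1+y_k)^{[d_k-e_\rin-(d-e)_\rout]_+}$ for every $e$.
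\end{definition}

\begin{prop}\label{prop:root}
There is a double representation over $\FF$, of dimension $d$ and type $q$, with the following properties.
\begin{enumerate}
\item[(a)] Every $\Phi_N$ has coefficients in $\ZZ[\Gamma]$.
\item[(b)] $\Phi_1$ is a polynomial $\Phi(y)$ in the products $y_i$, and $\Phi(y)=y^d\,\Phi(q_1/y_1,\dots,q_n/y_n)$.
\item[(c)] $\ord_\delta\Phi_N=N\ord_\delta\Phi_1$ for every $N$ and every grading $\delta$.
\item[(d)] If $d$ is not simple, then $\Phi$ is $d$-admissible.
\end{enumerate}
\end{prop}

\begin{proof}
If $d$ is the simple root at $i$, then $q_i=1$. Taking all maps to be zero gives $\Phi_N=\det(1+y_i)$, which satisfies (a)--(c). Every positive real root is reached from a simple root by reflections through positive real roots. If $d$ and $d'=s_kd$ are both positive, then $d$ is not the simple root at $k$, so $q_k\ne1$. Also, $s_k$ identifies the groups $\Gamma$ of $d$ and $d'$. It therefore suffices to show that Lemma \ref{lem:reflect} preserves (a)--(c).

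(a) By \eqref{eq:reflect}, the polynomial $\Phi_N'$ over $\FF$ is a polynomial over $\ZZ[\Gamma]$ divided by a product of factors $\det w'_{k,l}$, $\det(1+y_k')$, and $\det(1+q_ky_k')$. These factors are primitive, so Gauss's lemma applies.

(b) For $N=1$, every $c_a$ equals $c=(1+y_k)/(q_k+y_k)$. We have $y_k=q_ky_k'$, and $y_j$ is $y_j'$ times a factor $c$ for each arrow $j\to k$ and a factor $(q_kc)^{-1}$ for each arrow $k\to j$. Hence $\Phi_1'$ depends only on $y'$. Replacing $y_k$ by $q_k/y_k$ changes $c$ to $(q_kc)^{-1}$, so this substitution intertwines $y'\mapsto q'/y'$ with $y\mapsto q/y$. By \eqref{eq:reflect},
\[
\frac{\Phi'(y')}{\Phi'(q'/y')}=y^d\,(cy_k)^{d_\rout-d_k}\Bigl(\frac{y_k}{q_kc}\Bigr)^{d_\rin-d_k}=y'^{\,d'}.
\]

(c) Fix a grading $\delta'$ for the weights $w'$. Call an $N\times N$ matrix \emph{pure of order $\mu$} if its entries have order at least $\mu$ and its determinant has order $N\mu$. Its leading part, in degree $\mu$, is then invertible. Products and inverses of pure matrices are pure. The matrices $w'_{i,l}$, $1+y_k$, and $q_k+y_k$ are pure, with orders independent of $N$. By \eqref{eq:subst}, the same is true of all $w_{i,l}$, and their orders define a grading $\delta$.

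The weights at $k$ are changed only by a scalar in $\Gamma$. For $j\neq k$, the leading part of $w_{j,l}$ is $w'_{j,l}$ multiplied by an invertible matrix involving only $\Gamma$ and the weights at $k$. The entries of all the leading parts are therefore algebraically independent over $\FF$. Thus no cancellation occurs in the lowest degree, and $\ord_{\delta'}\Phi_N(w)=\ord_\delta\Phi_N$. Each factor on the right of \eqref{eq:reflect} now has an order proportional to $N$.

(d) The degree bound holds because $\Phi=\det(1+YS_m\cdots S_1)$ with $Y=\bigoplus y_i1_{V_i}$. Since $d$ is not simple, Lemma \ref{lem:reflect} applies at every vertex $k$. Let $\Phi_{(e)}(y_k)$ be the coefficient of $\prod_{j\ne k}y_j^{e_j}$ in $\Phi$. The corresponding coefficient of $\Phi'$ is
\[
\Phi_{(e)}(y_k)\,c^{e_\rin}(q_kc)^{-e_\rout}(1+y_k)^{d_\rout-d_k}(1+y_k/q_k)^{d_\rin-d_k}.
\]
This is a polynomial, so it has no pole at $y_k=-1$. As $q_k\ne1$, the divisibility follows.
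\end{proof}

\begin{example}
Let $Q$ have two arrows $1\to2$, and let $d=(1,2)$. One reflection of $1+y_1$ gives $\Phi=(1+y_2)^2+y_1(q_2+y_2)^2$. As $q_2\to0$, this tends to the $F$-polynomial $(1+y_2)^2+y_1y_2^2$.
\end{example}

\section{Verification of Formulas}\label{sec:verification}

\subsection{Acyclic Seeds}

Let $M$ be an exceptional module of dimension $d$, and put $\theta(e)=\langle e,d\rangle-\langle d,e\rangle$. We first show that a single linear inequality singles out $F_M$ among the admissible polynomials.

\begin{lemma}\label{lem:unique}
Let $\Psi\in\ZZ[y]$ be $d$-admissible, and suppose that $\theta(e)\geq0$ for every monomial $y^e$ of $\Psi$. Then $\Psi$ is a constant multiple of $F_M$.
\end{lemma}

\begin{proof}
Put $\varphi=\mathbf x^{\mathbf g}\Psi(\hat y)$, with $\mathbf g$ as in (Q2). The exponent of $x_k$ in $\mathbf x^{\mathbf g}\hat y^e$ is $-d_k+e_\rin+(d-e)_\rout$, and $x_kx_k'$ is $1+\hat y_k$ times a monomial in the other variables. Admissibility thus shows that $\varphi$ is Laurent in all neighbouring clusters. By (Q4), it is Laurent in every cluster.

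Give $x_i$ the degree $-d_i$ and $y_i$ the degree $0$, and let $\nu$ be the valuation recording the least degree. In every cluster, the leading forms of the variables are algebraically independent over $\QQ(y)$. Indeed, a mutation replaces one leading form by its inverse times a nonzero polynomial in the others. Hence the valuation of a Laurent polynomial in any cluster is the least valuation of its terms.

Complete $M$ to a tilting module, and let $M'$ be an indecomposable summand, of dimension $f$. If $X\subseteq M'$ is a submodule of dimension $e$, then $\Ext^1(X,M)=0$ and $\Ext^1(M,M'/X)=0$, because the category is hereditary. The term of $x_{M'}$ indexed by $e$ therefore has degree
\[
\langle e,d\rangle+\langle d,f-e\rangle=\dim\Hom(X,M)+\dim\Hom(M,M'/X).
\]
For $M'=M$, this is at least $1$, with equality at $X=0$. For $M'\ne M$, it is at least $0$, with equality at $X=0$ or at $X=M'$ by (Q3). In the cluster of this tilting module, $\nu$ is thus the least exponent of $x_M$.

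The term of $\varphi$ indexed by $e$ has degree $1+\theta(e)\geq1$. Hence the expansion of $\varphi/x_M$ in this cluster has no negative powers of $x_M$, and so it stays Laurent after mutation at $x_M$. It is also Laurent in the other neighbouring clusters, as they contain $x_M$. By (Q4), it is Laurent in the initial cluster. Thus $\Psi/F_M$ is a Laurent polynomial in $y$. The exponents of $\Psi$ lie between $0$ and $d$, and $F_M$ contains both $1$ and $y^d$, so this quotient is constant.
\end{proof}

A limit of determinantal polynomials is not obviously determinantal. The next lemma lets us take the limit of the matrices themselves.

\begin{lemma}\label{lem:lattice}
Let $R$ be a principal ideal domain of characteristic zero. Suppose that a double representation over the fraction field of $R$ is such that every $\Phi_N$ has coefficients in $R$. Then the spaces $V_i$ have bases in which all $A_a$ and $A_a^*$ have entries in $R$.
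\end{lemma}

\begin{proof}
Let $\pi_i$ be the projection onto $V_i$. Choose vertices $i(l,s)$ for $0\le l\le m$ and $s\in\ZZ/N$, and put $X_s=\pi_{i(m,s)}S_m\cdots\pi_{i(1,s)}S_1\pi_{i(0,s)}$. In terms of matrix units $\epsilon_{s,s'}$, specialize
\[
w_{i,l}=\sum_{s:\,i(l,s)=i}\epsilon_{s,s}\quad(l<m),\qquad w_{i,m}=t\sum_{s:\,i(m,s)=i}\epsilon_{s+1,s}.
\]
Then $\Phi_N=\det(1+(-1)^{N-1}t^NX_N\cdots X_1)$, so $\tr(X_N\cdots X_1)\in R$.

Take copies $V^0,\dots,V^m$ of $V$. Consider the operator on their sum which maps $V^{a-1}$ to $V^a$ by $S_a$, and $V^m$ to $V^0$ by the identity. Let $\mathcal E$ be the $R$-algebra generated by this operator and the projections onto the spaces $V_i^l$. By the previous paragraph, every element of $\mathcal E$ has trace in $R$.

It follows that $\mathcal E$ preserves a lattice. Indeed, in characteristic zero the kernel of the trace form on the linear span of $\mathcal E$ is its radical. The image of $\mathcal E$ modulo the radical lies in the $R$-span of a dual basis, so it is a finitely generated $R$-module. It therefore preserves a lattice in each composition factor. Now write the finitely many generators in block triangular form, and rescale the blocks to clear the remaining denominators.

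We obtain lattices $\Lambda_i^l\subset V_i$ such that $S_a$ maps $\bigoplus_i\Lambda_i^{a-1}$ into $\bigoplus_i\Lambda_i^a$, and $\Lambda_i^m\subseteq\Lambda_i^0$. Since every $S_a$ has determinant one, all these maps are onto. Let $a\colon i\to j$ be an arrow. The identity blocks of $S_a$ and $S_a^{-1}$ give
\[
\Lambda_j^{a-1}\subseteq\Lambda_j^a,\qquad \Lambda_i^a\subseteq\Lambda_i^{a-1},\qquad \Lambda_h^a=\Lambda_h^{a-1}\quad(h\ne i,j).
\]
As $\det S_a=1$, the first inclusion is an equality exactly when the second is. Suppose that equality holds for all arrows entering a vertex $k$. Then $\Lambda_k^l$ decreases with $l$ and $\Lambda_k^m=\Lambda_k^0$, so equality holds for all arrows leaving $k$. Since $Q$ is acyclic, induction from the sources shows that $\Lambda_i^l$ is independent of $l$. Bases of these lattices are the required bases.
\end{proof}

\begin{theorem}\label{thm:quiver}
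For every exceptional module $M$, there is a double representation over $\ZZ$, of dimension $\dim M$, with $\Phi_1=F_M(y)$. In particular, $F_M=\det(1+YS_m\cdots S_1)$.
\end{theorem}

\begin{proof}
If $M$ is simple, take all maps to be zero. Otherwise, take the representation of Proposition \ref{prop:root} and write $\Phi=\sum_{h\in\Gamma}h\,\Psi_h(y)$. Each $\Psi_h\in\ZZ[y]$ is $d$-admissible. As $\theta(d)=0$, we can regard $\theta$ as a homomorphism $\Gamma\to\ZZ$.

Let $h$ minimize $\theta$ among the elements with $\Psi_h\ne0$. If $hy^e$ occurs in $\Phi$, then so does $hq^ey^{d-e}$, by Proposition \ref{prop:root}(b). Minimality gives $\theta(e)\geq0$. By Lemma \ref{lem:unique}, $\Psi_h$ is a nonzero multiple of $F_M$, so it has a nonzero constant term. Since $\Phi(0)=1$, we get $h=1$ and
\[
\Phi=F_M+\sum_{\theta(h)>0}h\,\Psi_h.
\]
Give all weights the degree $0$. Then $\ord_{\theta'}\Phi_1=0$ for every homomorphism $\theta'\colon\Gamma\to\mathbb R$ close to $\theta$. By Proposition \ref{prop:root}(c), each $h\in\Gamma$ occurring in some $\Phi_N$ satisfies $\theta'(h)\geq0$ for all these $\theta'$. Hence $h=1$ or $\theta(h)>0$.

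Let $R\subseteq\FF$ be the valuation ring of $\ord_\theta$. It is a principal ideal domain, and its residue field is the field of rational functions $\QQ(\ker\theta)$. Every $\Phi_N$ has coefficients in $R$, and their residues are integers. By Lemma \ref{lem:lattice}, the representation is defined over $R$. Reduce it to the residue field, and evaluate at a rational point where all entries are defined. This gives a double representation over $\QQ$ for which $\Phi_1=F_M$ and every $\Phi_N$ has integer coefficients. Now apply Lemma \ref{lem:lattice} again, with $R=\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
For quivers, the result follows from Theorem \ref{thm:quiver} and (Q2). If $B$ is acyclic, then so is $\widetilde B$. By Lemma \ref{lem:split} and (Q5), each generalized $F$-polynomial is obtained from $F$-polynomials of an acyclic quiver by taking products, identifying variables, and multiplying variables by the units $\zeta_{i,s}$. These operations preserve the property of being determinantal.
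\end{proof}

\subsection{Arbitrary Seeds}

To change the seed, we rewrite the determinant so that its entries lie in the cluster algebra. Let $x_k'$ be the mutation of $x_k$ in the seed of $Q$, and let $n_k$ be the number of arrows at $k$.

\begin{prop}\label{prop:intrinsic}
For every exceptional module $M$ of dimension $d$, the variable $x_M$ is the determinant of a matrix of size $\sum_k(n_k+1)d_k$. Its entries are integer combinations of $x_1',\dots,x_n'$ and of finitely many monomials in $x$ and $y$, which have nonnegative exponents and depend only on $Q$.
\end{prop}

\begin{proof}
Take the representation of Theorem \ref{thm:quiver}. At each vertex $k$, introduce $n_k+1$ unknowns in $V_k$, separated by the arrows at $k$ in their order. For an arrow $a\colon i\to j$, denote the unknowns just before and just after $a$ by $\psi^-$ and $\psi^+$, and take the rows
\[
x_i\psi_j^+-\psi_j^--x_jA_a\psi_i^-,\qquad \psi_i^+-x_j\psi_i^--x_iA_a^*\psi_j^+.
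\]
Add the closing rows $\psi_k^{\mathrm{first}}+y_k\psi_k^{\mathrm{last}}$. After dividing the first row of each pair by $x_i$, we have a system of the form \eqref{eq:system}. It has a weight $x_j$ at $i$ just before $S_a$, a weight $x_i^{-1}$ at $j$ just after $S_a$, and final weights $y_k$. The product of the weights at $k$ is $\hat y_k$. The determinant of our system is therefore
\[
F_M(\hat y)\prod_{i\to j}x_i^{d_j}=\mathbf x^d\,x_M.
\]

In each row belonging to $k$, the term involving another vertex carries the factor $x_k$. Let $\psi_k^{\mathrm{mid}}$ be the unknown between the incoming and the outgoing arrows. Add monomial multiples of the other rows belonging to $k$ to the closing row, so as to eliminate every unknown at $k$ except $\psi_k^{\mathrm{mid}}$. Its coefficient becomes
\[
\prod_{i\to k}x_i+y_k\prod_{k\to j}x_j=x_kx_k'.
\]
The whole closing row is now divisible by $x_k$. Dividing it by $x_k$, for every $k$, removes the factor $\mathbf x^d$.
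\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allseeds}]
For orbifolds, use $1+Y_\gamma K_\gamma$. Each triple contributes two to $\deg F_\gamma$, and every other element contributes one, so we may take $c=3/2$.

In the other case, Lemma \ref{lem:split} and (Q5) reduce the claim to a seed $t$ which is mutation equivalent to an acyclic quiver $Q$. The finitely many variables $x_k$ are given by $1\times1$ matrices. For the others, expand the entries in Proposition \ref{prop:intrinsic} in the cluster of $t$, and set the variables of this cluster to $1$. The entries then lie in the span of a fixed finite set of Laurent monomials in $y$. The coefficient monomials of $t$ form a basis of the group of such monomials. In this basis, the separation formula \cite{FZ4} identifies the determinant with a monomial times the $F$-polynomial $F$ of $x_M$ with respect to $t$.

It remains to bound $\sum d_k$ in terms of $\deg F$. By \cite{DWZ}, the degree of the $F$-polynomial with respect to any seed is the total dimension of a representation. Mutation of the seed at $k$ changes only the space at $k$, and the new space has dimension at most $1+\sum_j|b_{jk}|f_j$, where $f$ is the old dimension vector. Following a fixed path from $t$ to $Q$ gives $\sum d_k\le c'(1+\deg F)$. The case $F=1$ is covered by the empty matrix.
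\end{proof}

\section{Concluding Discussion}\label{sec:conclusion}

\subsection{Sharpness}

The obstruction used below is the classical one coming from Dodgson's identity; see \cite{AV} for a systematic study.

\begin{prop}\label{prop:counter}
The twice-punctured bigon has a triangulation and a singly-notched arc whose $F$-polynomial is not determinantal over $\mathbb C$.
\end{prop}

\begin{proof}
In Example \ref{ex:bigon}, turn the orbifold point into a puncture, and let $y_1,y_2$ be the variables of the resulting self-folded triangle. By Proposition \ref{prop:poset},
\[
F=1+y_0(1+y_1)(1+y_2)(1+y_3)+y_0y_1y_2y_3y_4.
\]
Suppose that $F=\det(1+YK)$ with $K$ invertible. Each variable then occurs once in $Y$. Write $F=F_{00}+y_1F_{10}+y_2F_{01}+y_1y_2F_{11}$. A Schur complement gives $F=F_{00}\det(1+\mathrm{diag}(y_1,y_2)C)$ for a $2\times2$ matrix $C$. Each $F_{00}C_{ij}$ is a determinant in which $y_0$, $y_3$, and $y_4$ each occur linearly in one row. Hence
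\[
F_{00}F_{11}-F_{10}F_{01}=-(F_{00}C_{12})(F_{00}C_{21})
\]
is a product of two polynomials of degree at most one in $y_3$. For our $F$, the left side is
\[
y_0\bigl((1+y_3+y_3y_4)+y_0y_3y_4(1+y_3)\bigr).
\]
The second factor is linear in $y_0$ with coprime coefficients, so it is irreducible. It has degree two in $y_3$, a contradiction.
\end{proof}

This cluster algebra has type $\widetilde D_4$, so it has acyclic seeds. By Theorem \ref{thm:acyclic}, the same cluster variable is determinantal with respect to each of them.

\subsection{Future Directions}

We leave two questions open. On orbifolds, the principal minor expansion has no cancellation. In Theorem \ref{thm:quiver} we obtain an integer matrix, but we do not control the signs of its individual principal minors. If bases can be chosen in which all of them are $0$ or $1$, the result would be a manifestly positive formula of the type \eqref{eq:source} for every acyclic quiver. We also do not know whether Theorem \ref{thm:allseeds} holds for every generalized cluster algebra. Proposition \ref{prop:counter} rules out only the exact form of Definition \ref{def:det}.

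\begin{thebibliography}{99}\small
\bibitem{AN} R. Akagi and T. Nakanishi, \emph{Relation between generalized and ordinary cluster algebras}, preprint.
\bibitem{AV} A. Al Ahmadieh and C. Vinzant, \emph{Determinantal representations and the image of the principal minor map}, Int. Math. Res. Not. (2024).
\bibitem{BKKKY} E. Banaian, W. Kang, E. Kelley, E. Kantarc{\i} O\u{g}uz, and E. Y{\i}ld{\i}r{\i}m, \emph{Cluster expansions from punctured orbifolds}, arXiv:2605.04982.
\bibitem{BK} E. Banaian and E. Kelley, \emph{Snake graphs from triangulated orbifolds}, SIGMA 16 (2020).
\bibitem{BFZ} A. Berenstein, S. Fomin, and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).
\bibitem{Bo} K. Bongartz, \emph{Tilted algebras}, Lecture Notes in Math. 903, Springer, 1981.
\bibitem{CK} P. Caldero and B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).
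\bibitem{CS} \.{I}. \c{C}anak\c{c}{\i} and R. Schiffler, \emph{Cluster algebras and continued fractions}, Compos. Math. 154 (2018).
\bibitem{ChS} L. Chekhov and M. Shapiro, \emph{Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables}, Int. Math. Res. Not. (2014).
\bibitem{CBS} W. Crawley-Boevey and P. Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. 201 (2006).
\bibitem{DL} J. De Loera, \emph{A determinantal formula for cluster variables in cluster algebras from surfaces}, preprint.
\bibitem{De} L. Demonet, \emph{Categorification of skew-symmetrizable cluster algebras}, Algebr. Represent. Theory 14 (2011).
\bibitem{DWZ} H. Derksen, J. Weyman, and A. Zelevinsky, \emph{Quivers with potentials and their representations II}, J. Amer. Math. Soc. 23 (2010).
\bibitem{Du} G. Dupont, \emph{An approach to non-simply-laced cluster algebras}, J. Algebra 320 (2008).
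\bibitem{FST} S. Fomin, M. Shapiro, and D. Thurston, \emph{Cluster algebras and triangulated surfaces I}, Acta Math. 201 (2008).
\bibitem{FZ1} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).
\bibitem{FZ4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).
\bibitem{GHKK} M. Gross, P. Hacking, S. Keel, and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem{HR} D. Happel and C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982).
\bibitem{Kac} V. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).
\bibitem{KY} E. Kantarc{\i} O\u{g}uz and E. Y{\i}ld{\i}r{\i}m, \emph{Cluster expansions: $T$-walks, labeled posets and matrix calculations}, arXiv:2211.08011.
\bibitem{Katz} N. Katz, \emph{Rigid Local Systems}, Princeton University Press, 1996.
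\bibitem{Ku} A. Kummert, \emph{Synthesis of two-dimensional lossless $m$-ports with prescribed scattering matrix}, Circuits Systems Signal Process. 8 (1989).
\bibitem{MSW} G. Musiker, R. Schiffler, and L. Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. 227 (2011).
\bibitem{Na} T. Nakanishi, \emph{Structure of seeds in generalized cluster algebras}, Pacific J. Math. 277 (2015).
\bibitem{PRS} V. Pilaud, N. Reading, and S. Schroll, \emph{Posets for $F$-polynomials in cluster algebras from surfaces}, arXiv:2311.06033.
\bibitem{RW} R. Ramos and D. Whiting, \emph{Generalized cluster algebras are subquotients of cluster algebras}, preprint.
\bibitem{RSW} D. Rupel, S. Stella, and H. Williams, \emph{On generalized minors and quiver representations}, Int. Math. Res. Not. (2020).
\bibitem{Sch} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
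\bibitem{Wi} J. Wilson, \emph{Surface cluster algebra expansion formulae via loop graphs}, arXiv:2006.13218.
\bibitem{YZ} S.-W. Yang and A. Zelevinsky, \emph{Cluster algebras of finite type via Coxeter elements and principal minors}, Transform. Groups 13 (2008).
\end{thebibliography}

\end{document}
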